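\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\Bp}{\mathbf B_+}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
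\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ample classes on universal moduli spaces]{Ample classes on the universal moduli spaces of Bridgeland stable objects on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the divisor class attached to a Bridgeland stability condition when the abelian surface moves in a family. The class has a canonical normalization, and we prove that it is nef on every complete family of semi-stable objects. For fine moduli spaces of dimension greater than two, it is ample on the whole universal moduli space over the Siegel modular threefold. This gives a uniform lower bound for the degree of a family of stable objects in terms of the Hodge class.
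\end{abstract}

\maketitle

\section{Introduction.}

Let $\pi:\cX\to B$ be a polarized abelian scheme of relative dimension $2$ over a smooth connected complex quasi-projective variety. We write $X_b$ for its fibers and $\lambda:=c_1(\pi_*\Omega^2_{\cX/B})$ for its Hodge class. Let $\Lambda$ be the lattice of integral divisor classes on the fibers which are defined over all of $B$. A pair $\sigma=(\beta,\omega)\in\Lambda_\R^2$ with $\omega$ ample defines a stability condition on every fiber \cite{Br}, with central charge $Z_\sigma(E)=\langle e^{\beta+\ii\omega},v(E)\rangle$.

Every $\delta\in\Lambda_\R$ has a canonical extension $\wt\delta\in H^2(\cX,\R)$. It is the extension used to define the N\'eron--Tate height. For a family $\cE$ of $\sigma$-semi-stable objects with Mukai vector $v$, we set
\begin{equation}\label{eq:ell}
\ell_\sigma(\cE):=\operatorname{Im}
\frac{\bigl[\pi_*\bigl(e^{-\wt\beta-\ii\wt\omega}\ch(\cE)\bigr)\bigr]_2}{Z_\sigma(v)}
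\in H^2(B,\R),
\end{equation}
where $[\ ]_2$ is the component in $H^2$.

If $\cX=X\times B$, this is the class of Bayer and Macr\`{\i}, which is nef by their Positivity Lemma \cite{BM}. Minamide, Yanagida and Yoshioka \cite[\S5.3]{MYY} had shown that it is ample on the moduli space of a fixed surface when $\sigma$ is general. For a moving surface, the class constructed in \cite[\S21]{BLMNPS} is defined modulo the base of the family of surfaces, and it is nef on curves along which the surface is constant. Relative ampleness gives an ample class on the total space only after adding a large unspecified multiple of $\lambda$. We show that with the normalization \eqref{eq:ell} nothing has to be added, and that a positive multiple of $\lambda$ can even be subtracted.

\begin{thm}[Theorem \ref{thm:nef}]\label{thm:A}
Let $B$ be a projective curve. Then $\deg\ell_\sigma(\cE)\geq0$ for every $\sigma$ and every family $\cE$ of $\sigma$-semi-stable objects. Equivalently, if $F$ is a fiber and $\ch^\beta:=e^{-\wt\beta}\ch(\cE)$, then
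\begin{equation}\label{eq:ch3}
(F\wt\omega\ch_1^\beta)\Bigl(\ch_3^\beta-\frac{\wt\omega^2}{2}\ch_1^\beta\Bigr)
\leq
(\wt\omega\ch_2^\beta)\Bigl(F\ch_2^\beta-\frac{F\wt\omega^2}{2}\ch_0^\beta\Bigr).
\end{equation}
\end{thm}

For the structure sheaf of a section, $\deg\ell_\sigma$ is the N\'eron--Tate height. It vanishes on torsion sections, although the surface moves along them. Nothing of this kind happens when $\langle v^2\rangle>0$.

\begin{thm}[Theorem \ref{thm:positive}]
Assume that $\langle v^2\rangle>0$, that $\sigma$ is general with respect to $v$, and that $\cE$ is a family of $\sigma$-stable objects. Then $\ell_\sigma(\cE)$ is represented by a smooth semi-positive $(1,1)$-form which is positive in every direction in which the pair $(X_b,\cE_b)$ moves to first order.
\end{thm}

Let $S$ be the moduli space of abelian surfaces with a polarization $H$ of type $(1,d)$ and a sufficiently fine level structure. Let $v=(r,cH,a)$ satisfy $\gcd(r,2dc,a)=1$. For general $\sigma$, the moduli spaces of $\sigma$-stable objects form a smooth projective family $M_\sigma(v)\to S$. Our main result is the following.

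\begin{thm}[Theorem \ref{thm:ample}, Corollary \ref{cor:gap}]\label{thm:C}
If $\langle v^2\rangle>0$, then $\ell_\sigma$ is ample on the total space $M_\sigma(v)$. Moreover there is a constant $\varepsilon=\varepsilon(d,v,\sigma)>0$ such that
\[
\deg\ell_\sigma(\cE)\geq\varepsilon\deg\lambda
\]
for every $(1,d)$-polarized abelian scheme over a projective curve and every family $\cE$ of $\sigma$-stable objects with Mukai vector $v$ on it.
\end{thm}

The proofs start from the idea of \cite{MYY}: we move $\sigma$ until an isotropic Mukai vector has the phase of $v$, and then apply a Fourier--Mukai transform. The class \eqref{eq:ell} is unchanged by this operation, which reduces the problem to vector bundles. Strict positivity comes from a rigidity property of anti-self-dual connections on flat $4$-tori (Lemma \ref{lem:rigid}).

The inequality of Theorem \ref{thm:C} can fail if $\langle v^2\rangle=0$, if $\sigma$ lies on a wall, or in positive characteristic (\S\ref{subsect:examples}). We do not treat $K3$ surfaces or singular fibers, and the constant $\varepsilon$ is not effective.

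\section{Preliminaries}

\subsection{Notation for families.}\label{subsect:notation}

Let $\widehat\cX\to B$ be the dual abelian scheme and $\cP$ the rigidified Poincar\'e bundle. The lattice $\Lambda$ consists of the sections of $R^2\pi_*\Z$ which have type $(1,1)$ on every fiber. Each $\delta\in\Lambda$ defines a homomorphism $\phi_\delta:\cX\to\widehat\cX$. We set
\[
N:=\Z\oplus\Lambda\oplus\Z\varrho,\qquad
\langle x,y\rangle:=-\int_{X_b}x^\vee y,
\]
where $\varrho$ is the class of a point and $(r,\delta,a)^\vee=(r,-\delta,a)$. The signature of $N$ is $(2,\rk\Lambda)$. We write $N^*\subset N_\Q$ for the dual lattice.

Locally on $B$, the periods identify $\cX$ with $B\times\R^4/\Z^4$. The leaves $B\times\{x\}$ are complex submanifolds, and we call their tangent vectors \emph{horizontal}. For $x\in N_\C$, let $\wt x$ be the constant form on $\R^4/\Z^4$ representing $x$, pulled back to $\cX$. It is a globally defined closed form, called the \emph{Betti form} of $x$, and we use the same symbol for its class. The map $x\mapsto\wt x$ is multiplicative. In particular the product of three Betti forms of degree $2$ is zero.

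We use two standard facts (\cite{Mok}, \cite[\S2]{DGH}). First, $\cP$ has a Hermitian metric whose first Chern form is a Betti form on $\cX\times_B\widehat\cX$. Hence for $\delta\in2\Lambda$ the line bundle $L_\delta:=(1,\phi_{\delta/2})^*\cP$ has a metric with first Chern form $\wt\delta$. Second, if $\omega$ is ample, then $\wt\omega$ is a semi-positive $(1,1)$-form whose kernel consists of the horizontal vectors.

A \emph{family of $\sigma$-semi-stable objects} is an object $\cE\in{\bf D}^b(\cX)$ whose derived restrictions $\cE_b$ are $\sigma$-semi-stable of the same phase. Its Mukai vector $v=\ch(\cE_b)$ belongs to $N$.

\begin{defn}
For $w\in N_\R$ we set
\[
\theta_\cE(w):=-\bigl[\pi_*(\wt w^{\,\vee}\ch(\cE))\bigr]_2\in H^2(B,\R).
\]
For $0\ne v\in N$ with $\langle v^2\rangle\geq0$ we have $Z_\sigma(v)\neq0$, and we define $\eta_\sigma,\xi_\sigma\in N_\R$ by
\[
\eta_\sigma+\ii\,\xi_\sigma=-\frac{e^{\beta+\ii\omega}}{Z_\sigma(v)}.
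\]
We write $\xi_\sigma(v)$ when $v$ has to be specified.
\end{defn}

Then
\begin{equation}\label{eq:linear}
\ell_\sigma(\cE)=\theta_\cE(\xi_\sigma).
\end{equation}
For $u\in N_\R$, the ratio $Z_\sigma(u)/Z_\sigma(v)$ is real if and only if $\langle\xi_\sigma,u\rangle=0$. In particular $\xi_\sigma\in v^\perp$. The component of $-\pi_*(\wt w^{\,\vee}\ch(\cE))$ in $H^0$ is $\langle w,v\rangle$. Hence $\ell_\sigma(\cE)$ does not change if $\cE$ is tensored with a line bundle from $B$. It is also invariant under shifts and compatible with base change.

\subsection{Stability conditions and chambers for a family.}

Let $X$ be an abelian surface, let $[n]$ be the multiplication by $n$, and let $\Phi$ be the Fourier--Mukai transform with kernel the Poincar\'e bundle. We shall use the following known facts.

\begin{enumerate}
\item[(S1)] A $\sigma$-stable object $E$ satisfies $\langle v(E)^2\rangle\geq0$. Translations and twists by $\Pic^0(X)$ preserve $\sigma$ \cite[\S15]{Br}.
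\item[(S2)] We have $\Phi(e^{\beta+\ii\omega})\in\C^\times e^{\beta'+\ii\omega'}$ with $\omega'$ ample. Up to a constant shift of the phases, $\Phi$ carries the stability condition $(\beta,\omega)$ to $(\beta',\omega')$ (\cite[\S15]{Br}, \cite[\S6.1]{MYY}).
\item[(S3)] $E$ is $(\beta,\omega)$-semi-stable of phase $\phi$ if and only if $[n]^*E$ is $(n^2\beta,n^2\omega)$-semi-stable of phase $\phi$ (\cite{MMS}, see also \cite[\S6]{BMS}).
\item[(S4)] A stable object of phase $1$ is either a skyscraper sheaf $\C_x$, or $G[1]$ for a $\mu_\omega$-stable vector bundle $G$ with $(c_1(G)-\rk G\,\beta,\omega)=0$ (\cite[Lem.~10.1]{Br}, \cite[\S3]{MYY}).
\end{enumerate}

We return to the family $\cX\to B$. Let $\fH$ be the set of pairs $(\beta,\omega)\in\Lambda_\R^2$ with $\omega$ ample. The real and imaginary parts of $e^{\beta+\ii\omega}$ span a positive definite plane in $N_\R$, and this identifies $\fH$ with the space of all such planes. We fix $0\ne v\in N$ with $\langle v^2\rangle\geq0$.

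\begin{defn}
For $u\in N^*\setminus\R v$ with $\langle u^2\rangle\geq0$ and $\langle(v-u)^2\rangle\geq0$, we define a \emph{wall} by
\[
W_u:=\{\sigma\in\fH\mid Z_\sigma(u)/Z_\sigma(v)\in[0,1]\}.
\]
A point of $\fH$ is \emph{general} if it lies on no wall. A \emph{chamber} is a connected component of the set of general points.
\end{defn}

Each wall is closed and nowhere dense, because $Z_\sigma(u)/Z_\sigma(v)$ is a non-constant holomorphic function of $\beta+\ii\omega$. The walls are locally finite. Indeed $|Z_\sigma(u)|\leq|Z_\sigma(v)|$ bounds the component of $u$ in the positive plane, and then $\langle u^2\rangle\geq0$ bounds $u$.

Let $p:H^*(X_b,\Z)_{\mathrm{alg}}\to N^*$ be the orthogonal projection. The next lemma holds on every fiber, including those where the Picard number jumps.

\begin{lem}\label{lem:chamber}
Let $\cC$ be a chamber, let $\sigma\in\cC$, and let $E$ be a $\sigma$-semi-stable object on $X_b$ with $v(E)=v$.
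\begin{enumerate}
\item[(1)] Every stable factor $E'$ of $E$ satisfies $p(v(E'))\in\R_{>0}v$.
\item[(2)] $E$ is semi-stable at every point of $\cC$. If $E$ is $\sigma$-stable, then it is stable at every point of $\cC$.
\item[(3)] If $\langle v,N\rangle=\Z$, then $E$ is stable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u_1,\dots,u_s$ be the projections of the Mukai vectors of the stable factors. The projection does not change $Z_\sigma$, and its kernel is negative definite. So $\langle u_i^2\rangle\geq0$ by (S1), and $Z_\sigma(u_i)/Z_\sigma(v)\in(0,1]$. Hence the $u_i$ lie in one half of the non-negative cone of $\xi_\sigma^\perp$, which has signature $(1,\rk\Lambda)$. It follows that $\langle(v-u_i)^2\rangle\geq0$. Since $\sigma$ is general, $u_i\in\R v$.

(2) The stable factors remain stable near $\sigma$, and by (1) they keep a common phase. So the subset of $\cC$ where $E$ is semi-stable is open, and the number of stable factors is locally constant on it. This subset is also closed.

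(3) By assumption $v$ is primitive in $N^*$. So (1) gives $s=1$.
\end{proof}

\subsection{The class $\ell_\sigma$ under isogenies and Fourier--Mukai transforms.}

\begin{lem}\label{lem:invariance}
The class $\ell_\sigma(\cE)$ is unchanged if the pair $(\cE,(\beta,\omega))$ is replaced by one of the following:
\begin{enumerate}
\item[(1)] $([n]^*\cE,(n^2\beta,n^2\omega))$;
\item[(2)] $(\cE\otimes L_\delta^{-1},(\beta-\delta,\omega))$, where $\delta\in2\Lambda$;
\item[(3)] $(\Phi(\cE),(\beta',\omega'))$, where $\Phi$ is the relative transform with kernel $\cP$ and $(\beta',\omega')$ is as in {\rm(S2)}.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the numerator and the denominator of \eqref{eq:ell} are both multiplied by $n^4$. In (2), neither of them changes.

(3) Let $p_1,p_2$ be the projections of $\cX\times_B\widehat\cX$, and let $\widehat\pi:\widehat\cX\to B$ be the structure map. The relative tangent bundle of $p_2$ is pulled back from $\Lie(\cX/B)$. By the Grothendieck--Riemann--Roch theorem and the projection formula,
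\[
\widehat\pi_*\bigl(\wt{\Phi(w)}^{\vee}\ch(\Phi(\cE))\bigr)
=\td(\Lie(\cX/B))\cdot
\pi_*\Bigl(\ch(\cE)\cdot p_{1*}\bigl(e^{c_1(\cP)}p_2^*\wt{\Phi(w)}^{\vee}\bigr)\Bigr).
\]
Since $c_1(\cP)$ is a Betti form, the last push-forward is a Betti form. So it can be computed on one fiber. There it equals $w^\vee$, because $\Phi$ is an isometry. Hence
\[
\theta_{\Phi(\cE)}(\Phi(w))=\theta_\cE(w)-\tfrac12\langle w,v\rangle\lambda .
\]
By (S2), $\Phi(\xi_\sigma(v))=\xi_{(\beta',\omega')}(\Phi(v))$. Since $\langle\xi_\sigma,v\rangle=0$, the claim follows from \eqref{eq:linear}.
\end{proof}

We fix a prime $q$ which divides neither of the integers $\rk v$ and $\langle v^2\rangle$, unless that integer is zero.

\begin{lem}\label{lem:isogeny}
Let $E$ be a $(\beta,\omega)$-stable object on $X_b$.
\begin{enumerate}
\item[(1)] $[n]^*E$ is a direct sum of translates of one $(n^2\beta,n^2\omega)$-stable object.
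\item[(2)] If $v(E)=v$, $\langle v^2\rangle>0$ and $n$ is a power of $q$, then $[n]^*E$ is stable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $G\subset[n]^*E$ be a stable subobject of the same phase. Since $[n]^*[n]_*G$ is a sum of translates of $G$, (S3) shows that $[n]_*G$ is semi-stable of the phase of $E$. The adjoint map $[n]_*G\to E$ is non-zero, hence surjective. So $[n]^*E$ is a quotient of a sum of translates of $G$.

(2) We have $\End([n]^*E)=\bigoplus_P\Hom(E,E\otimes P)$, where $P$ runs over the $n$-torsion points of $\Pic^0(X_b)$. By (1), it is enough to show that $E\cong E\otimes P$ forces $P\cong\cO$. If $\rk v\ne0$, this follows by taking determinants. If $\rk v=0$, the translation by $P$ preserves the line bundle $\det\Phi(E)$, whose self-intersection is $\langle v^2\rangle$. The group of such translations has order $(\langle v^2\rangle/2)^2$, which is prime to $n$.
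\end{proof}

\section{Relation with $\mu$-semi-stable vector bundles.}

In this section we replace a family of complexes by a family of vector bundles with the same class $\ell_\sigma$. Then we deduce Theorem \ref{thm:A}.

\subsection{A choice of an isotropic Mukai vector.}

\begin{defn}
A general point $\sigma\in\fH$ is \emph{adapted} if $\xi_\sigma\in\R_{>0}N_\Q$ and there is $\gamma\in2\Lambda\otimes\Z[1/q]$ such that $\langle\xi_\sigma,e^\gamma\rangle=0$ and $e^\gamma\notin\R v$.
\end{defn}

\begin{lem}\label{lem:dense}
Let $\cC$ be a chamber and $\sigma\in\cC$. Then there are finitely many adapted points $\sigma_i\in\cC$ and real numbers $t_i>0$ with $\xi_\sigma=\sum_it_i\xi_{\sigma_i}$.
\end{lem}

\begin{proof}
The cone $U:=\{t\xi_{\sigma'}\mid t>0,\ \sigma'\in\cC\}$ is open in $v^\perp$. Indeed, if $\xi\in v^\perp$ is close to $\xi_{\sigma'}$, then $\eta_{\sigma'}$ and $\xi$ span a positive plane. This plane corresponds to a point $\sigma''$ close to $\sigma'$, and $\xi_{\sigma''}\in\R_{>0}\xi$. So it is enough to show that the rays of adapted points are dense in $U$.

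Let $\xi=(s,D,b)\in U$. If $v\in\R\varrho$, then $s=0$, and any $\gamma_0\in\Lambda_\R$ with $(D,\gamma_0)=b$ satisfies
\begin{equation}\label{eq:gamma0}
\langle\xi,e^{\gamma_0}\rangle=0,\qquad e^{\gamma_0}\notin\R v.
\end{equation}
If $v\notin\R\varrho$, we may perturb $\xi$ so that $s\ne0$. Then $\langle\xi,e^{\gamma_0}\rangle=0$ means $((\gamma_0-D/s)^2)=\langle\xi^2\rangle/s^2$. The right side is positive, so there are at least two solutions. One of them satisfies \eqref{eq:gamma0}.

Let $\gamma\in2\Lambda\otimes\Z[1/q]$ tend to $\gamma_0$. The subspaces $v^\perp\cap(e^\gamma)^\perp$ are defined over $\Q$, and they converge to $v^\perp\cap(e^{\gamma_0})^\perp$. Hence they contain rational vectors which converge to $\xi$.
\end{proof}

Let $\sigma$ be adapted, and take $\gamma$ as in the definition. We choose a power $n$ of $q$ with $n^2\gamma\in2\Lambda$ and set
\[
\Psi(\cE):=\Phi\bigl([n]^*\cE\otimes L_{n^2\gamma}^{-1}\bigr).
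\]
Let $\tau=(\beta',\omega')$ be the stability condition on $\widehat\cX$ obtained from $\sigma$ by the three operations of Lemma \ref{lem:invariance}.

\begin{prop}\label{prop:bundle}
Let $\sigma$ be adapted, and let $\cE$ be a family of $\sigma$-semi-stable objects with Mukai vector $v$. Then a shift $V$ of $\Psi(\cE)$ is a vector bundle on $\widehat\cX$ with the following properties.
\begin{enumerate}
\item[(1)] Every $V_b$ is $\mu_{\omega'}$-semi-stable and $(c_1(V_b)-\rk V\,\beta',\omega')=0$. A positive multiple of $\omega'$ is rational.
\item[(2)] If $\langle v^2\rangle>0$ and $\cE_b$ is stable, then $V_b$ is $\mu_{\omega'}$-stable and $\langle v(V_b)^2\rangle>0$.
\item[(3)] $Z_\tau(V_b)$ is a positive real number, and
\[
\ell_\sigma(\cE)=-\frac{\widehat\pi_*\bigl(\wt{\omega'}\ch_2^{\beta'}(V)\bigr)}{Z_\tau(V_b)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By (S2) and (S3), each $\Psi(\cE)_b$ is $\tau$-semi-stable. We have $\Psi(e^\gamma)=\varrho$ and $Z_\tau(\varrho)=-1$. Since $Z_\sigma(e^\gamma)/Z_\sigma(v)$ is real, $Z_\tau(\Psi(v))$ is real. So a shift of $\Psi(\cE)_b$ has phase $1$, and its stable factors are described by (S4).

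Suppose that one of them is a skyscraper sheaf. Then, for some stable factor $E'$ of $\cE_b$, the object $[n]^*E'$ has a stable factor with Mukai vector $\pm e^{n^2\gamma}$. Lemma \ref{lem:isogeny} (1) gives $v(E')\in\R e^\gamma$. This contradicts Lemma \ref{lem:chamber} (1).

Therefore each $\Psi(\cE)_b$ is a shift of a successive extension of $\mu_{\omega'}$-stable vector bundles of slope $(\beta',\omega')$. By Nakayama's lemma and the connectedness of $B$, a shift $V$ of $\Psi(\cE)$ is a vector bundle. The object $V_b[1]$ has phase $1$, so $Z_\tau(V_b)>0$ and
\begin{equation}\label{eq:xitau}
\xi_\tau(v(V_b))=-\frac{(0,\omega',(\beta',\omega'))}{Z_\tau(V_b)}.
\end{equation}
This vector is proportional to $\Psi(\xi_\sigma)$, so its ray is rational. Thus (1) holds.

Claim (2) follows from Lemma \ref{lem:isogeny} (2), (S4) and $\langle v(V_b)^2\rangle=n^4\langle v^2\rangle$. Claim (3) follows from Lemma \ref{lem:invariance}, \eqref{eq:linear} and \eqref{eq:xitau}.
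\end{proof}

\begin{rem}
On one surface, the passage to $\mu$-semi-stable sheaves is the method of \cite[\S3, \S5.1]{MYY}, where twisted transforms are used. Pulling back by $[n]$ to make a rational twist integral is a device of \cite{BMS}. Here it allows us to work with the single kernel $\cP$, which exists over every base.
\end{rem}

\subsection{The Bogomolov inequality on the total space.}

\begin{thm}\label{thm:nef}
Let $B$ be a smooth projective curve and $\cE$ a family of $\sigma$-semi-stable objects. Then $\deg\ell_\sigma(\cE)\geq0$.
\end{thm}

\begin{proof}
We assume here that $\sigma$ is general. The remaining case is reduced to this one in \S\ref{subsect:walls}. By \eqref{eq:linear} and Lemmas \ref{lem:chamber} and \ref{lem:dense}, we may assume that $\sigma$ is adapted.

Let $V$ be the bundle of Proposition \ref{prop:bundle}. We set $r:=\rk V$, $D:=c_1(V)-r\wt{\beta'}$ and $\Delta(V):=2rc_2(V)-(r-1)c_1(V)^2$. On the threefold $\widehat\cX$ we have
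\[
2rZ_\tau(V_b)\deg\ell_\sigma(\cE)=\Delta(V)\cdot\wt{\omega'}-D^2\cdot\wt{\omega'}.
\]

Let $F$ be a fiber. The class $\wt{\omega'}$ is a positive multiple of a nef divisor, and the $1$-cycle $F\cdot\wt{\omega'}$ is numerically non-trivial. The bundle $V$ is slope semi-stable with respect to this cycle, because its restrictions to the fibers are semi-stable. We apply the Bogomolov inequality in the form of \cite[Thm.~3.2]{La}: if $D_1,D_2$ are nef divisors on a smooth complex projective threefold with $D_1D_2\not\equiv0$, then every $(D_1,D_2)$-semi-stable bundle satisfies $\Delta\cdot D_2\geq0$. Thus $\Delta(V)\cdot\wt{\omega'}\geq0$.

By the Hodge index theorem, the form $(x,y)\mapsto x\cdot y\cdot\wt{\omega'}$ on divisor classes has at most one positive eigenvalue. The class $F$ is isotropic for this form and does not lie in its kernel. So the form is negative semi-definite on $F^\perp$. By Proposition \ref{prop:bundle} (1), $D\in F^\perp$. Hence $D^2\cdot\wt{\omega'}\leq0$.
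\end{proof}

Expanding \eqref{eq:ell} with $\wt\omega^3=0$, we see that $|Z_\sigma(v)|^2\deg\ell_\sigma(\cE)$ is the right side of \eqref{eq:ch3} minus its left side.

\begin{rem}
For a product $X\times B$, the inequality \eqref{eq:ch3} is the Positivity Lemma of \cite{BM}, and it is the starting point of Liu's stability conditions on products \cite{Li}. Inequalities for $\ch_3$ on general fibered threefolds are studied by Sun \cite{Su}.
\end{rem}

\section{Relation with Hermite--Einstein connections.}

We represent the class in Proposition \ref{prop:bundle} (3) by a semi-positive form in \S\ref{subsect:form}, and we study its null directions in \S\ref{subsect:null}. The main statement is Theorem \ref{thm:positive}.

\subsection{A semi-positive form on the base.}\label{subsect:form}

Let $\varpi:\cY\to B$ be an abelian scheme of relative dimension $2$ with classes $\beta,\omega$ as above. Let $V$ be a vector bundle on $\cY$ such that every $V_b$ is $\mu_\omega$-stable and $(c_1(V_b)-\rk V\,\beta,\omega)=0$. For a Hermitian metric $h$ on $V$ with Chern connection $\nabla$ and curvature $F_h$, we set
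\[
R:=\frac{\ii}{2\pi}F_h-\wt\beta\cdot\mathrm{id}_V,\qquad
\Theta(h):=-\frac12\varpi_*\bigl(\tr(R\wedge R)\wedge\wt\omega\bigr).
\]
Then $R$ is a self-adjoint $\End V$-valued $(1,1)$-form with $d_\nabla R=0$. The closed $(1,1)$-form $\Theta(h)$ represents $-\varpi_*(\wt\omega\ch_2^\beta(V))$.

By \cite{Do}, each $V_b$ has a Hermite--Einstein metric, which is unique up to a constant. We fix the constant by requiring $\int_{Y_b}\log\det(h/h_0)\,\omega^2=0$ for a reference metric $h_0$. Since $V_b$ is simple, the implicit function theorem shows that these metrics form a smooth metric $h$ on $V$. For this $h$, the restriction $R_b$ of $R$ to $Y_b$ satisfies
\begin{equation}\label{eq:HE}
R_b\wedge\omega=0.
\end{equation}

Let $s$ be a tangent vector of type $(1,0)$ at $b\in B$, and let $u$ be its horizontal lift along $Y_b$. We set
\[
\alpha_s:=(\iota_uR)|_{Y_b}\in A^{0,1}(Y_b,\End V_b).
\]

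\begin{lem}\label{lem:semipositive}
We have $-\ii\,\Theta(h)(s,\bar s)\geq0$, with equality if and only if $\alpha_s=0$.
\end{lem}

\begin{proof}
On $Y_b$ we have
\[
\iota_{\bar u}\iota_u\tr(R\wedge R)=2\tr\bigl(R(u,\bar u)R_b\bigr)-2\tr(\alpha_s\wedge\alpha_s^*).
\]
By $\iota_u\wt\omega=\iota_{\bar u}\wt\omega=0$ and \eqref{eq:HE}, we get
\[
-\ii\,\Theta(h)(s,\bar s)=-\ii\int_{Y_b}\tr(\alpha_s\wedge\alpha_s^*)\wedge\omega.
\]
Since $\alpha_s$ has type $(0,1)$, this is a positive multiple of the square of its $L^2$-norm.
\end{proof}

\begin{rem}
Fiber integrals of this kind define the Weil--Petersson forms on moduli spaces of pairs; see Schumacher and Toma \cite{ST}. We need to show that $\Theta(h)$ alone, with no term added for the variation of $Y_b$, detects that variation.
\end{rem}

\subsection{The null directions.}\label{subsect:null}

\begin{lem}\label{lem:rigid}
Assume that $R_b\wedge\kappa=0$ for a non-zero constant real primitive $(1,1)$-form $\kappa$ on $Y_b$. Then $\langle v(V_b)^2\rangle=0$.
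\end{lem}

\begin{proof}
We choose linear coordinates such that $\omega=\ii(dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2)$ and $\kappa$ is a multiple of $\ii(dz_1\wedge d\bar z_1-dz_2\wedge d\bar z_2)$. By the assumption and \eqref{eq:HE},
\[
R_b=f\,dz_1\wedge d\bar z_2+f^*\,d\bar z_1\wedge dz_2
\]
for a smooth endomorphism $f$ of $V_b$. The Bianchi identity $d_\nabla R_b=0$ gives
\[
\nabla_{\bar z_1}f=0,\qquad\nabla_{z_2}f=0.
\]
The coefficient of $dz_j\wedge d\bar z_j$ in $F_h$ comes from $\beta$, so it is a scalar. Hence $\nabla_{z_j}$ and $\nabla_{\bar z_j}$ commute on $\End V_b$. Integration by parts gives $\|\nabla_{z_j}f\|=\|\nabla_{\bar z_j}f\|$ for $j=1,2$. Therefore $\nabla f=0$.

In particular $f$ is holomorphic, so it is a scalar. Thus $V_b$ is projectively flat, and $\langle v(V_b)^2\rangle=\Delta(V_b)=0$.
\end{proof}

A tangent vector $s$ at $b$ is a morphism $\Spec\C[\epsilon]/(\epsilon^2)\to B$. We say that $(\cX,\cE)$ is \emph{trivial along $s$} if the pull-back of $\cX$ is a constant abelian scheme and the pull-back of $\cE$ is the constant deformation of $\cE_b$ on it.

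\begin{prop}\label{prop:null}
If $\langle v(V_b)^2\rangle>0$ and $\alpha_s=0$, then $(\cY,V)$ is trivial along $s$.
\end{prop}

\begin{proof}
We restrict the family to a disc with coordinate $t$ such that $s=\partial_t$. Let $z_1,z_2$ be linear coordinates on the fibers which depend holomorphically on $t$. Then $u=\partial_t+\sum_ja^j\partial_{z_j}$, where the $a^j$ are $\R$-linear in $z$. The Kodaira--Spencer class of $\cY$ is represented by the constant form $\mu:=\sum_j\bar\partial a^j\otimes\partial_{z_j}$.

For a $(1,1)$-form $\rho=\sum\rho_{j\bar k}\,dz_j\wedge d\bar z_k$ on $Y_b$, we write
\[
\mu\cdot\rho:=\sum_{j,k}\rho_{j\bar k}\,\bar\partial a^j\wedge d\bar z_k.
\]
In a holomorphic frame of $V$, we have $\alpha_s=\sum_k(R_{t\bar k}+\sum_ja^jR_{j\bar k})d\bar z_k$. Since $\bar\partial R=0$, we get
\[
\bar\partial\alpha_s=\mu\cdot R_b.
\]
So $\mu\cdot R_b=0$. The same computation for $\wt\omega$ gives $\mu\cdot\omega=0$.

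Suppose that $\mu\ne0$. Then $\rho\mapsto\mu\cdot\rho$ is a non-zero linear form on the constant $(1,1)$-forms, and it vanishes on $\omega$. Let $\kappa_1,\kappa_2,\kappa_3$ be an orthonormal basis of the constant real primitive $(1,1)$-forms. We write $\mu\cdot\kappa_i=m_i\,d\bar z_1\wedge d\bar z_2$, so that the $m_i\in\C$ are not all zero.

By \eqref{eq:HE}, $R_b=\sum_iR_i\kappa_i$ with self-adjoint $R_i$, and we have $\sum_im_iR_i=0$. Taking adjoints, we get $\sum_i\overline{m}_iR_i=0$. Hence the $R_i$ satisfy a non-trivial linear relation with constant real coefficients. This contradicts Lemma \ref{lem:rigid}.

Therefore $\mu=0$. Then $u$ is holomorphic along $Y_b$ and tangent to the zero section, so it trivializes $\cY$ along $s$. In this trivialization, the class of the deformation of $V_b$ in $H^1(\End V_b)$ is represented by a constant multiple of $\alpha_s$. So it vanishes.
\end{proof}

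\begin{thm}\label{thm:positive}
Assume that $\langle v^2\rangle>0$ and that $\sigma$ is general. Let $\cE$ be a family of $\sigma$-stable objects with Mukai vector $v$.
\begin{enumerate}
\item[(1)] $\ell_\sigma(\cE)$ is represented by a smooth semi-positive $(1,1)$-form, which is positive on every $s$ along which $(\cX,\cE)$ is not trivial.
\item[(2)] If $\sigma$ is adapted, then a positive multiple of such a form is the first Chern form of a smooth Hermitian metric on an algebraic line bundle on $B$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{eq:linear} and Lemmas \ref{lem:chamber} and \ref{lem:dense}, we may assume that $\sigma$ is adapted. We apply \S\ref{subsect:form} to $\cY=\widehat\cX$, to $\tau=(\beta',\omega')$, and to the bundle $V$ of Proposition \ref{prop:bundle}. The form $\Theta(h)/Z_\tau(V_b)$ is semi-positive and represents $\ell_\sigma(\cE)$.

Assume that it vanishes on $s$. By Lemma \ref{lem:semipositive} and Proposition \ref{prop:null}, $(\widehat\cX,V)$ is trivial along $s$. Then $\cX$, $\cP$ and $L_{n^2\gamma}$ are constant along $s$. So the deformation class $e\in\Ext^1(\cE_b,\cE_b)$ is defined, and $\Psi(e)=0$. The identity functor is a direct summand of $[n]_*[n]^*$, so $\Psi$ is faithful. Hence $e=0$.

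(2) The vectors $e^\delta$, with $\delta$ in twice the divisor lattice of $\widehat\cX$, span the rational Mukai lattice of $\widehat\cX$. So a positive multiple of the vector \eqref{eq:xitau} can be written as $w=\sum_jm_je^{\delta_j}$ with $m_j\in\Z$. We set
\[
\cL:=\bigotimes_j\bigl(\det{\bf R}\widehat\pi_*(V\otimes L_{\delta_j}^{-1})\bigr)^{\otimes(-m_j)}.
\]
We give $\cL$ the Quillen metric defined by $h$, the metrics on the $L_{\delta_j}$ of \S\ref{subsect:notation}, and the flat metrics $\omega'$ on the fibers. The Hermitian relative tangent bundle is pulled back from $B$. By the curvature formula of Bismut, Gillet and Soul\'e \cite[Thm.~0.1]{BGS}, the first Chern form of $\cL$ is
\[
-\Bigl[\td(\Lie(\widehat\cX/B))\wedge\widehat\pi_*\bigl(\wt w^{\,\vee}\wedge\ch(V,h)\bigr)\Bigr]_2.
\]
The Todd form does not contribute, because $\langle w,v(V_b)\rangle=0$. By \eqref{eq:xitau}, what remains is a positive multiple of $\Theta(h)$.
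\end{proof}

Over a curve, properly semi-stable fibers can be allowed.

\begin{cor}\label{cor:strict}
Let $B$ be a smooth projective curve. Assume that $\langle v^2\rangle>0$ and that $\sigma$ is general. Let $\cE$ be a family of $\sigma$-semi-stable objects with Mukai vector $v$. If there is a point $b$ such that $\cE_b$ is stable and $(\cX,\cE)$ is not trivial along $T_bB$, then $\deg\ell_\sigma(\cE)>0$.
\end{cor}

\begin{proof}
We may assume that $\sigma$ is adapted. Let $h_0$ be a smooth metric on the bundle $V$ of Proposition \ref{prop:bundle}. Let $B^\circ\ni b$ be the Zariski open set over which $V$ is $\mu$-stable, and let $h$ be the family of Hermite--Einstein metrics over $B^\circ$.

On $B^\circ$ we have the Bott--Chern formula
\[
\Theta(h)=\Theta(h_0)+\frac{\ii}{2\pi}\partial\bar\partial\mathcal D.
\]
Here $\mathcal D(t)$ is Donaldson's functional on the fiber over $t$, evaluated at $h$. This functional vanishes at $h_0$, and its first variation is $\int\tr(h^{-1}\dot h\,R_t)\wedge\omega'$. A Hermite--Einstein metric minimizes it (\cite{Do}, \cite[Ch.~VI, \S3]{Ko}), so $\mathcal D\leq0$.

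Hence $\mathcal D$ extends to a $\Theta(h_0)$-subharmonic function on $B$, and
\[
\int_B\Theta(h_0)\geq\int_{B^\circ}\Theta(h).
\]
By the proof of Theorem \ref{thm:positive}, $\Theta(h)$ is positive at $b$. So the right side is positive.
\end{proof}

\section{Applications}

\subsection{Ample classes on the universal moduli space.}

For an $\R$-divisor $D$ on a smooth projective variety, we write $\Bp(D)$ for its augmented base locus \cite{ELMNP}. This is the intersection of the supports of $E$ over all decompositions $D\equiv A+E$ with $A$ ample and $E$ effective.

\begin{defn}\label{defn:ample}
Let $M$ be a smooth quasi-projective variety. A class $x\in H^2(M,\R)$ is \emph{ample} if it is the restriction of an $\R$-divisor $D$ on a smooth projective compactification of $M$ such that $\Bp(D)\cap M=\emptyset$.
\end{defn}

If the first Chern class of a line bundle is ample in this sense, then a power of the line bundle embeds $M$ in a projective space.

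Let $\cX\to S$ be a polarized abelian scheme of relative dimension $2$ over a smooth connected quasi-projective variety. We make the following assumptions.
\begin{enumerate}
\item[(a)] The Kodaira--Spencer map of $\cX$ is injective at every point of $S$.
\item[(b)] $S$ is open in a normal projective variety $S^*$, and $S^*\setminus S$ has codimension at least $2$.
\item[(c)] Every class in $\Lambda$ comes from a line bundle on $\cX$.
\end{enumerate}
The main example is a component of the moduli space of $(1,d)$-polarized abelian surfaces with a sufficiently fine level structure. Here $\Lambda=\Z H$, and $S^*$ is the Satake compactification. Hilbert modular surfaces and compact Shimura curves with level structure are further examples.

Let $v\in N$ satisfy $\langle v^2\rangle>0$ and $\langle v,N\rangle=\Z$, and let $\cC$ be a chamber. By Lemma \ref{lem:chamber}, on every fiber the semi-stable objects are stable and do not depend on $\sigma\in\cC$. By \cite[\S21]{BLMNPS}, they have a relative moduli space
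\[
f:M=M_\sigma(v)\to S
\]
which is proper over $S$. The obstruction to deforming a stable object is detected by the trace, and it vanishes because the determinant deforms (cf.\ \cite{Mu}). So $f$ is smooth. The determinant line bundle of a rational point of $\cC$ is ample on each fiber (\cite[\S5.3]{MYY}, \cite{Y}), so $f$ is projective. By (c) and $\langle v,N\rangle=\Z$, there is a universal family $\cE$ on $\cX\times_SM$. We set $\ell_\sigma:=\ell_\sigma(\cE)\in H^2(M,\R)$.

\begin{thm}\label{thm:ample}
For every $\sigma\in\cC$, the class $\ell_\sigma$ is ample on $M$. There is $\varepsilon>0$ such that $\ell_\sigma-\varepsilon f^*\lambda$ is also ample.
\end{thm}

\begin{proof}
We fix a smooth projective compactification $\overline M$ on which $f$ extends to a morphism to $S^*$. Suppose that the universal pair is trivial along a tangent vector of $M$. By (a), this vector is tangent to a fiber of $f$. The tangent space of the fiber at $E$ is $\Ext^1(E,E)$, so the vector is zero.

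If $\sigma$ is adapted, then Theorem \ref{thm:positive} (2) gives an algebraic line bundle on $M$ with everywhere positive curvature, whose class is a positive multiple of $\ell_\sigma$. By Proposition \ref{prop:open}, $\ell_\sigma$ extends to an $\R$-divisor $D$ on $\overline M$ with $\Bp(D)\cap M=\emptyset$. Since $\Bp(D+D')\subset\Bp(D)\cup\Bp(D')$, Lemma \ref{lem:dense} gives the same conclusion for every $\sigma\in\cC$.

Finally, let $\overline\lambda$ be a divisor on $\overline M$ extending $f^*\lambda$. Finitely many decompositions $D\equiv A+E$ suffice to cut out $\Bp(D)$. Hence $\Bp(D-\varepsilon\overline\lambda)\subset\Bp(D)$ for small $\varepsilon>0$.
\end{proof}

\begin{rem}
Assume that $\xi_\sigma$ is rational, and let $\cL$ be a line bundle whose class is a positive multiple of $\ell_\sigma$. Sections of $\cL^k\otimes f^*\lambda^m$ are analogues of Jacobi forms of index $k$ and weight $m$. Theorem \ref{thm:ample} says that $M$ is embedded by such forms of \emph{negative} weight. For the universal abelian surface, on the contrary, every Jacobi form of negative weight is zero, since it vanishes on all torsion multisections.
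\end{rem}

\subsection{A lower bound in terms of the Hodge class.}

\begin{cor}\label{cor:gap}
Let $(H^2)=2d$, and let $v=(r,cH,a)$ satisfy $\langle v^2\rangle>0$ and $\gcd(r,2dc,a)=1$. Let $\sigma=(sH,tH)$ be general for the lattice $\Z H$. Then there is $\varepsilon>0$ with the following property. For every abelian scheme over a smooth projective curve $B$ with a polarization $H$ of type $(1,d)$, and every family $\cE$ of $\sigma$-stable objects with Mukai vector $v$ on it,
\[
\deg\ell_\sigma(\cE)\geq\varepsilon\deg\lambda.
\]
\end{cor}

\begin{proof}
We take $\varepsilon$ from Theorem \ref{thm:ample}, small enough for the finitely many components of the moduli space with level structure. After a finite \'etale base change, the family has a level structure and defines a morphism $B\to M$. The pull-back of the universal family differs from $\cE$ by a line bundle from $B$. The image of $B$ does not meet $\Bp(D-\varepsilon\overline\lambda)$, so the degree of $D-\varepsilon\overline\lambda$ on $B$ is non-negative.
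\end{proof}

\begin{rem}
Over the function field of $B$, the number $\deg\lambda$ is the Faltings height of the abelian surface, and $\deg\ell_\sigma(\cE)$ is a canonical height of the stable object. In these terms Corollary \ref{cor:gap} is a height inequality with no error term and no exceptional set. For subvarieties of abelian schemes, positivity of a curvature form is turned into a height inequality in \cite{DGH}.
\end{rem}

\subsection{Examples concerning the assumptions.}\label{subsect:examples}

Let $B$ be a projective curve with $\deg\lambda>0$. Let $Z\subset\cX$ be finite and flat of degree $m$ over $B$. By the Grothendieck--Riemann--Roch theorem,
\[
\ch_3(\cO_Z)=\deg\pi_*\cO_Z+\frac m2\deg\lambda.
\]
For $\sigma=(-H,tH)$ with $t\gg0$, the ideal sheaf $I_Z$ is a family of stable objects. If $Z$ is supported on the zero section, then \eqref{eq:ell} gives
\begin{equation}\label{eq:ideal}
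|Z_\sigma(v)|^2\deg\ell_\sigma(I_Z)=t(H^2)\Bigl(\deg\pi_*\cO_Z+\frac m2\deg\lambda\Bigr).
\end{equation}

\begin{enumerate}
\item[(1)] If $Z$ is the zero section, then \eqref{eq:ideal} is a fixed multiple of $\deg\lambda$. So the linear order of growth in Corollary \ref{cor:gap} cannot be improved in general.
\item[(2)] For the same $Z$, the sheaf $\cO_Z$ has $\langle v^2\rangle=0$ and $\deg\ell_\sigma(\cO_Z)=0$.
\item[(3)] For the same $Z$, the object $I_Z[1]$ is semi-stable at $\sigma=(0,tH)$, which lies on a wall. Here $\langle v^2\rangle=2$ and $\deg\ell_\sigma(I_Z[1])=0$.
\item[(4)] The intersection number \eqref{eq:ell} also makes sense in characteristic $p$. The Moret-Bailly family $\cX=(E^2\times\mathbb P^1)/\alpha_p$ has $\Lie(\cX/\mathbb P^1)=\cO(-p)\oplus\cO(1)$ \cite{MB}. So $\deg\lambda=p-1$. The image $Z$ of the Frobenius kernel of $E^2$ is a subgroup scheme of order $p$ with Lie algebra $\cO(1)$. Hence $\deg\pi_*\cO_Z=-p(p-1)/2$, and \eqref{eq:ideal} is zero. Thus Corollary \ref{cor:gap} is false in characteristic $p$.
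\end{enumerate}

\section{Appendix}

\subsection{Positive line bundles on an open variety.}

\begin{prop}\label{prop:open}
Let $S^*$ be a normal projective variety, and let $S\subset S^*$ be a smooth open subset whose complement has codimension at least $2$. Let $f:M\to S$ be a smooth projective surjective morphism with $M$ connected. Let $\overline M$ be a smooth projective compactification on which $f$ extends to $\bar f:\overline M\to S^*$.

Assume that an algebraic line bundle $\cL$ on $M$ has a smooth Hermitian metric with positive curvature. Then $\cL$ extends to a divisor $D$ on $\overline M$ with $\Bp(D)\cap M=\emptyset$.
\end{prop}

\begin{proof}
Let $K$ be a canonical divisor of $\overline M$ and $L$ a divisor extending $\cL$. We fix $x\in M$ and set $e:=\dim M$.

\emph{Step 1. There is a constant $C$ such that the holomorphic sections of $K+kL$ on $M$ generate the $j$-jets at $x$ whenever $k\geq C(e+j)+1$.}

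Let $z$ be coordinates centered at $x$, and let $\chi$ be a cut-off function which equals $1$ near $x$. We multiply the metric of $\cL^k$ by $\exp(-(e+j)\chi\log|z|^2)$. Since $\chi$ has compact support, for a suitable $C$ the new curvature on $M\setminus\{x\}$ is at least that of $\cL$.

The variety $M\setminus\{x\}$ is quasi-projective, so it has a complete K\"ahler metric. Let $g$ be a holomorphic section of $K+kL$ near the support of $\chi$. The $L^2$ existence theorem on complete K\"ahler manifolds \cite[Ch.~VIII, \S6]{De} gives a square integrable solution $g'$ of $\bar\partial g'=\bar\partial(\chi g)$ on $M\setminus\{x\}$. Near $x$, the section $g'$ is holomorphic and $|g'|^2|z|^{-2(e+j)}$ is integrable. So $g'$ extends across $x$ and vanishes there to order at least $j+1$. Then $\chi g-g'$ is holomorphic on $M$ and has the same $j$-jet as $g$.

\emph{Step 2. These sections are algebraic.}

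The sheaf $f_*\cO_M(K+kL)$ is coherent and torsion free. So it embeds in a direct sum of line bundles which extend to $S^*$. Since $S^*$ is normal and the boundary has codimension at least $2$, holomorphic sections of such line bundles on $S$ extend to $S^*$. They are algebraic by GAGA.

\emph{Step 3. Their poles grow at most linearly in $k$.}

We take an ample divisor $A$ on $\overline M$ such that $A-K$ and $A-L$ are base point free. By Nakayama's lemma on exceptional divisors \cite[III, Lem.~5.10]{Na}, there is an effective $\bar f$-exceptional divisor $E$ such that
\[
\bigl(\bar f_*\cO(mA)\bigr)^{\vee\vee}=\bar f_*\cO(mA+mE)\quad\text{for all }m>0.
\]
Since $f$ is flat, $E$ is disjoint from $M$. Thus every section of $mA$ on $M$ extends to a section of $m(A+E)$ on $\overline M$.

We choose sections $t_0$ of $A-K$ and $t_1$ of $A-L$ which vanish identically on no boundary divisor. If $g$ is a section of $K+kL$ on $M$, then $t_0t_1^kg$ is a section of $(k+1)A$. Hence $g$ extends to a section of
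\[
D_k:=K+kL+(k+1)E.
\]

\emph{Step 4. Conclusion.}

We use the moving Seshadri constant $\epsilon(\|\cdot\|;x)$ of \cite[\S6]{ELMNP}. It is a homogeneous continuous function on $N^1(\overline M)_\R$, and it vanishes at $D$ if $x\in\Bp(D)$. It is at least $j$ on a divisor whose sections generate the $j$-jets at $x$.

By Steps 1--3, we have $\liminf_k\epsilon(\|D_k/k\|;x)\geq1/C$. The classes $D_k/k$ converge to $D:=L+E$, which does not depend on $x$. Hence $\epsilon(\|D\|;x)>0$, and $x\notin\Bp(D)$.
\end{proof}

\subsection{Stability conditions on walls.}\label{subsect:walls}

We complete the proof of Theorem \ref{thm:nef}. Let $\sigma$ be arbitrary. We use two results of \cite[\S21]{BLMNPS}. The stack of $\sigma$-semi-stable objects of a given class and phase on the fibers of $\cX\to B$ has a good moduli space $M$, which is proper over $B$. Moreover, a semi-stable object on the generic fiber extends to a family of semi-stable objects after a finite base change.

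We first show that $\deg\ell_\sigma(\cE)$ depends only on the $S$-equivalence class of the geometric generic fiber of $\cE$. Let $W\subset N_\Q$ be the subspace orthogonal to the Mukai vectors of all stable factors of all objects in the stack. It is defined by rational linear equations which $\xi_\sigma$ satisfies, so $\xi_\sigma\in W_\R$.

For $w\in W$, a multiple of $w$ has the form $\sum_jm_je^{\delta_j}$ with $\delta_j\in2\Lambda$. As in the proof of Theorem \ref{thm:positive}, the same multiple of $\theta_\cE(w)$ is the class of the pull-back of a determinant line bundle on the stack. The automorphism group of a polystable object $\bigoplus_iG_i^{\oplus k_i}$ acts on this line bundle through powers of the determinants of its factors $\mathrm{GL}_{k_i}$. The exponents are proportional to $\langle w,v(G_i)\rangle=0$. So the line bundle descends to $M$ \cite[Thm.~10.3]{Al}. Since $M$ is separated, the section $B\to M$ defined by $\cE$ is determined by its generic point. This proves the assertion.

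A finite base change multiplies $\deg\ell_\sigma(\cE)$ by its degree. So we may assume that $\Lambda$ is the N\'eron--Severi group of the geometric generic fiber, and that the stable factors $G_1,\dots,G_s$ of the geometric generic fiber of $\cE$ are defined over $\C(B)$. We set $v_i:=v(G_i)$.

We take a chamber $\cC_i$ for $v_i$ whose closure contains $\sigma$. Since stability is an open condition, $G_i$ is stable in $\cC_i$. After a further base change, it extends to a family $\cE_i$ which is semi-stable in $\cC_i$, and hence also at $\sigma$. By the case of general stability conditions and continuity, $\deg\ell_\sigma(\cE_i)\geq0$. Therefore
\[
\deg\ell_\sigma(\cE)=\deg\ell_\sigma\Bigl(\bigoplus_i\cE_i\Bigr)
=\sum_i\frac{Z_\sigma(v_i)}{Z_\sigma(v)}\deg\ell_\sigma(\cE_i)\geq0.
\]
This completes the proof of Theorem \ref{thm:nef}.\qed

\end{document}
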